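\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Om}{\Omega}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\flo}{f_{\mathrm{lo}}}
\newcommand{\fhi}{f_{\mathrm{hi}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Gap}{Gap}

\title{A Half-Radius Cut and the $D^{-3}$ Horoconvex Gap Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

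\begin{document}
\maketitle

\begin{abstract}
Let $\Om\subset\Hn$, $n\ge2$, be a horoconvex domain with large circumradius $R$, whose boundary is asymptotic to the graph $r=R-V(\theta)$. Park showed that its low Dirichlet eigenvalues satisfy
\[
 \lambda_{j+1}(\Om)=\frac{(n-1)^2}{4}+\frac{\pi^2}{R^2}
 +\frac{2\pi^2}{R^3}\bigl(\eta_j(T_n+V)-b_0\bigr)+o(R^{-3}),
\]
where $T_n$ is a digamma multiplier on the sphere and $b_0$ is a constant. He deduced the sharp $D^{-3}$ lower bound for the fundamental gap and a variational formula for its leading constant. We give a short, self-contained proof of these results.

The domain is cut along a sphere of radius about $R/2$. Inside the sphere the energy separates into spherical harmonics. Outside it, the energy separates into rays, up to an exponentially small term of favorable sign. The two sides contribute $T_n$ and $V$, and the min--max principle finishes the proof. The argument applies to all continuous $V$ and gives an explicit lower bound for the leading constant.
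\end{abstract}

\section{Introduction}

Write $\lambda_1(\Om)\le\lambda_2(\Om)\le\cdots$ for the Dirichlet eigenvalues of a bounded domain, $D$ for its diameter, and
\[
 \Gap(\Om)=\lambda_2(\Om)-\lambda_1(\Om).
\]
Convex domains satisfy $\Gap(\Om)\ge3\pi^2/D^2$ in Euclidean space, by Andrews--Clutterbuck \cite{AC}; Seto--Wang--Wei \cite{SWW} obtained a spherical counterpart. In hyperbolic space, Bourni--Clutterbuck--Nguyen--Stancu--Wei--Wheeler \cite{BCNSWW} found convex domains of any given diameter with arbitrarily small gap.

For horoconvex domains a lower bound does exist. Nguyen--Stancu--Wei \cite{NSW} proved that their gap is $O(D^{-3})$ for large $D$, and Khan--Tuerkoen \cite{KT} bounded it below by a quantity that decays doubly exponentially. In June 2026, Park \cite{Park} and Dai--Ennis--Nguyen--Wei \cite{DENW} independently proved a lower bound $c_nD^{-3}$. Both found the same limiting operator on the sphere. Park also obtained the two-sided eigenvalue expansion and the formula for the leading constant. For geodesic balls, expansions of $\lambda_1$ go back to Krist\'aly \cite{Kristaly}.

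The long part of both proofs is the analysis of the non-spherical boundary. Park uses a Fredholm boundary pencil, with collar corrections and nested Schur complements. Dai--Ennis--Nguyen--Wei flatten the boundary and estimate the interactions between the first radial branch, the higher radial branches and the high angular modes. (For $n=2,3$ they also obtain the lower bound alone by comparison with balls.) We work instead on an interior sphere, far from the boundary. No radial eigenfunction expansion is then needed, and the boundary enters only through the lengths of the rays.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
Work & Spectral reduction & Positivity of the limiting gap\\
\hline
Park & boundary Grushin problem & subordination and compactness\\
Dai--Ennis--Nguyen--Wei & flattening and mode splitting & subordination and compactness\\
This paper & min--max across one sphere & an explicit inequality\\
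\hline
\end{tabular}
\end{center}

Counting eigenvalues by Dirichlet-to-Neumann maps is a known technique; see Friedlander \cite{Friedlander} and, for a separating hypersurface, Cox--Jones--Marzuola \cite{CJM}. Our contribution is a choice of hypersurface on which both maps can be written down to the required order. The class $\calA_n$, its duality and the computation in Section~\ref{sec:ball} are taken from \cite{Park}. The Poisson semigroup is used to study $T_n$ in both \cite{Park} and \cite{DENW}. Everything we need from these works is proved below.

\subsection{Main results}

By a \emph{horoconvex domain} we mean the nonempty interior of a compact intersection of closed horoballs. Eigenvalues of such a compact set are those of its interior. Put $\alpha=(n-1)/2$, let $\psi$ be the digamma function and $\gamma_E$ Euler's constant, and set $b_0=-\gamma_E-\psi(\alpha)$. The operator $T_n$ acts on the space $\calH_\ell$ of spherical harmonics of degree $\ell$ as multiplication by
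\[
 \mu_\ell=\psi(\ell+\alpha)-\psi(\alpha)=\sum_{i=0}^{\ell-1}\frac1{i+\alpha}.
\]
Since $\mu_\ell\to\infty$, the operator $T_n+V$ has discrete spectrum for each $V\in C(\Sn)$. We list its eigenvalues as $\eta_0(T_n+V)\le\eta_1(T_n+V)\le\cdots$ and put
\[
 \mathfrak g(V)=\eta_1(T_n+V)-\eta_0(T_n+V).
\]
The admissible class $\calA_n\subset C(\Sn)$ is recalled in Definition~\ref{def:A}. The following are Theorems 1.1--1.4 of \cite{Park}; the first is also Theorem 1 of \cite{DENW}.

\begin{theorem}[Gap of order $D^{-3}$]\label{thm:lower}
Let $n\ge2$. There are $c_n>0$ and $D_0(n)$ such that $\Gap(\Om)\ge c_nD^{-3}$ for all horoconvex domains $\Om\subset\Hn$ of diameter $D\ge D_0(n)$.
\end{theorem}

\begin{theorem}[The limiting operator]\label{thm:limit}
Suppose the horoconvex domains $\Om_i\subset\Hn$ have circumradii $R_i\to\infty$. Then $\diam\Om_i=2R_i+O(1)$, and there are a subsequence and $V\in\calA_n$ such that, for each $j\ge0$,
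\begin{equation}\label{eq:main}
 \lambda_{j+1}(\Om_i)=\alpha^2+\frac{\pi^2}{R_i^2}
 +\frac{2\pi^2}{R_i^3}\bigl(\eta_j(T_n+V)-b_0\bigr)+o(R_i^{-3}).
\end{equation}
Every $V\in\calA_n$ occurs in this way.
\end{theorem}

\begin{theorem}[The leading constant]\label{thm:constant}
For $n\ge2$,
\[
 \lim_{D\to\infty}D^3\inf_{\substack{\Om\ \mathrm{horoconvex}\\ \diam\Om=D}}\Gap(\Om)
 =16\pi^2\inf_{V\in\calA_n}\mathfrak g(V)>0 .
\]
\end{theorem}

\begin{theorem}[An axial competitor to the ball]\label{thm:ball}
Given $\omega\in\Sn$, there are $V_\eps\in\calA_n$, $0\le\eps\le1/4$, with $V_\eps(\theta)=\eps(1-(\omega\cdot\theta)^2)+O(\eps^2)$ uniformly and
\[
 \mathfrak g(V_\eps)=\frac2{n-1}-\frac{2(n-1)}{n(n+2)}\,\eps+O(\eps^2).
\]
\end{theorem}

Two small improvements come with the proof. The underlying expansion, Theorem~\ref{thm:graph}, needs no Lipschitz hypothesis. Also, Proposition~\ref{prop:gap} gives an explicit value of $c_n$, although we do not make $D_0(n)$ explicit.

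\subsection{Outline of the proof}

\paragraph{1. Geometry.}
With a suitable normalization of the support function, horoconvex domains are parametrized exactly by their circumradius and a profile $q$. Each lies between two nearby radial graphs, so domain monotonicity reduces the problem to graphs $r=R-V(\theta)$.

\paragraph{2. The cut.}
We test the energy level $\alpha^2+k^2$, where $\pi/k=R+b_0-\eta$, and cut at $a=\pi/(2k)$. At this radius the wave $\sin kr$ has its crest, so a small phase shift changes its logarithmic derivative linearly. The inner ball contributes $k^2(T_n-b_0)$, and the outer rays contribute $k^2(V+b_0-\eta)$. The sum is $k^2(T_n+V-\eta)$.

\paragraph{3. Positivity.}
The Poisson kernel shows that replacing a mean-zero function by its absolute value lowers its $T_n$-energy by a definite amount. This bounds $\mathfrak g$ from below.

\subsection{Notation}

We use polar coordinates $(r,\theta)$ about a point $o$, write $B_R$ for the ball about $o$, and set
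\[
 \Om_{R,V}=\{(r,\theta):0\le r<R-V(\theta)\}.
\]
The measure $d\theta$ on $\Sn$ has mass one, and we normalize volume as $\sinh^{2\alpha}r\,dr\,d\theta$. Functions are real. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Sn)$, and $f_\ell$ is the component of $f$ in $\calH_\ell$. Once an integer $M$ is chosen, $\flo=\sum_{\ell<M}f_\ell$ and $\fhi=f-\flo$. By min--max,
\begin{equation}\label{eq:lip}
 |\eta_j(T_n+V)-\eta_j(T_n+W)|\le\|V-W\|_\infty .
\end{equation}

\section{Horoconvex profiles}\label{sec:geometry}

Put $c(\theta,\xi)=(1-\theta\cdot\xi)/2\in[0,1]$. The closed horoballs are the sets $\{h_\xi\le s\}$ with $\xi\in\Sn$ and $s>0$, where
\[
 h_\xi(r,\theta)=\cosh r-\sinh r\;\theta\cdot\xi
 =c(\theta,\xi)e^r+\bigl(1-c(\theta,\xi)\bigr)e^{-r}.
\]
Call a compact set $C\subset\Sn$ \emph{balanced} if $0\in\conv C$. By separation, this means that $C$ meets every closed hemisphere.

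\begin{definition}[Profiles and admissible deficits \cite{Park}]\label{def:A}
A \emph{profile} is a lower semicontinuous $q:\Sn\to[1/2,1]$ for which the set
$C(q)=\{\theta:c(\theta,\xi)\le q(\xi)\text{ for all }\xi\}$ is balanced. Let
\[
 V_q(\theta)=\sup_{\xi\in\Sn}\log\frac{c(\theta,\xi)}{q(\xi)},
 \qquad \calA_n=\{V_q:q\text{ a profile}\}.
\]
\end{definition}

\begin{lemma}[Compactness]\label{lem:compact}
The class $\calA_n$ is compact in $C(\Sn)$, and its elements take values in $[0,\log2]$.
\end{lemma}

\begin{proof}
The function $e^{V_q}$ is a supremum of $1$-Lipschitz functions bounded by $2$, and $\xi=-\theta$ shows that it is at least $1$. In particular $C(q)=\{V_q=0\}$. By Arzel\`a--Ascoli, it remains to show that $\calA_n$ is closed.

For continuous $V$ let $V^*(\xi)=\max_\theta c(\theta,\xi)e^{-V(\theta)}$. If $V=V_q\in\calA_n$, then $1/2\le V^*\le q$, so $V_{V^*}\ge V$. The reverse inequality follows from the definition of $V^*$. The relations $1/2\le V^*\le1$ and $V_{V^*}=V$ survive uniform limits, and so does the property that $V$ vanishes somewhere in each closed hemisphere. Hence, for any $V$ in the closure of $\calA_n$, the function $V^*$ is a profile and $V=V_{V^*}$.
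\end{proof}

For $R>0$ define
\[
 s_R(\xi)=q(\xi)e^R+(1-q(\xi))e^{-R},\qquad
 K_R(q)=\bigcap_{\xi\in\Sn}\{h_\xi\le s_R(\xi)\}.
\]
With this normalization, $(R,\theta)\in K_R(q)$ if and only if $\theta\in C(q)$.

\begin{lemma}[Exact parametrization]\label{lem:param}
The compact intersections of closed horoballs with circumcenter $o$ and circumradius $R$ are exactly the sets $K_R(q)$, where $q$ is a profile.
\end{lemma}

\begin{proof}
We first recall that $\overline B_R$ is the smallest ball containing a compact set $K\subset\overline B_R$ if and only if the contact set $\{\theta:(R,\theta)\in K\}$ is balanced. The distance $d$ from $(t,\omega)$ to $(r,\theta)$ satisfies
\[
 \cosh d=\cosh t\cosh r-\sinh t\sinh r\;\omega\cdot\theta .
\]
If the contact set is balanced, every $(t,\omega)$ with $t>0$ is therefore at distance greater than $R$ from some contact point. If it is not, choose $\omega$ with $\omega\cdot\theta>0$ on the contact set. For some $\delta>0$, every point of $K$ has either $\sinh r\;\omega\cdot\theta\ge\delta$ or $r\le R-\delta$. So for small $t>0$ all of $K$ is at distance less than $R$ from $(t,\omega)$.

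Let $q$ be a profile. Taking $\xi=-\theta$ shows that $K_R(q)\subset\overline B_R$, and the contact set $C(q)$ is balanced. Conversely, given $K$ with circumcenter $o$ and circumradius $R$, define a continuous $q$ by $s_R(\xi)=\max_Kh_\xi$. Then $K=K_R(q)$, because $K$ is an intersection of horoballs. Since $h_\xi\le e^R$ on $K$, we have $q\le1$. The contact set $C(q)$ is balanced, and choosing $\theta\in C(q)$ with $\theta\cdot\xi\le0$ gives $q(\xi)\ge1/2$.
\end{proof}

\begin{lemma}[Graph bracketing and diameter]\label{lem:bracket}
Let $q$ be a profile, $R\ge2$, and $R_\pm=\log(e^R\pm2)$. Then
\begin{equation}\label{eq:bracket}
 \Om_{R_-,V_q}\subset K_R(q)\subset\Om_{R_+,V_q},
 \qquad 2R-3\le\diam K_R(q)\le2R .
\end{equation}
Every $D\ge4$ equals $\diam K_R(q)$ for some $R\ge2$.
\end{lemma}

\begin{proof}
We abbreviate $c=c(\theta,\xi)$ and $q=q(\xi)$. If $e^{r+V_q(\theta)}<e^R-2$, then for every $\xi$,
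\[
 h_\xi(r,\theta)\le ce^r+1\le q(e^R-2)+1\le qe^R\le s_R(\xi).
\]
If $(r,\theta)\in K_R(q)$, then $ce^r\le s_R(\xi)\le q(e^R+1)$ for every $\xi$, so $e^{r+V_q(\theta)}\le e^R+1$. This proves the inclusions. The diameter bounds follow from $B_{R_--\log2}\subset K_R(q)\subset\overline B_R$.

For the last claim it suffices that the diameter be continuous in $R$. Let $2\le R\le R'$ and $\delta=e^{R'}-e^R$. Since $0\le s_{R'}-s_R\le\delta$ and $s_R\ge\cosh R>2$, we have $K_R(q)\subset K_{R'}(q)$ and $s_{R'}-1\le(1+\delta)(s_R-1)$. The function $h_\xi$ is convex in $r$ and equals $1$ at $o$. Hence $(r,\theta)\in K_{R'}(q)$ implies $(r/(1+\delta),\theta)\in K_R(q)$, and the two diameters differ by at most $2R'\delta$.
\end{proof}

\section{Liouville transform and the radial solution at its crest}

For $v=u\sinh^\alpha r$, expanding the square in $u_r\sinh^\alpha r=v_r-\alpha v\coth r$ gives
\begin{equation}\label{eq:liouville}
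 \bigl(|\nabla u|^2-(\alpha^2+k^2)u^2\bigr)\sinh^{2\alpha}r
 =v_r^2-k^2v^2+\frac{|\nabla_\theta v|^2+\alpha(\alpha-1)v^2}{\sinh^2r}
 -\partial_r(\alpha v^2\coth r).
\end{equation}
Accordingly, if $v=w(r)Y(\theta)$ with $Y\in\calH_\ell$, the equation $\Delta u+(\alpha^2+k^2)u=0$ becomes
\begin{equation}\label{eq:ode}
 w''=\Bigl(\frac{\beta(\beta-1)}{\sinh^2r}-k^2\Bigr)w,
 \qquad\beta=\ell+\alpha .
\end{equation}
The coefficient $\beta(\beta-1)$ increases with $\ell$, since $\beta\ge1/2$. We solve \eqref{eq:ode} by Heine's classical integral for Legendre functions \cite[\S3.7]{Erdelyi}, and verify directly what we need about it.

\begin{lemma}[Logarithmic derivative at the crest]\label{lem:radial}
Fix $\beta>0$. For $k>0$ let $a=\pi/(2k)$ and
\[
 w(r)=\int_0^\infty p(r,t)^\beta\cos kt\,dt,
 \qquad p(r,t)=\frac{\sinh r}{\cosh r+\cosh t}.
\]
Then $w$ solves \eqref{eq:ode}, and $w(r)/\sinh^\beta r$ is a smooth function of $\cosh r$. For small $k$ it is positive on $(0,a]$, and
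\begin{equation}\label{eq:crest}
 \frac{w'(a)}{w(a)}=k^2\bigl(\psi(\beta)+\gamma_E+o(1)\bigr)\qquad(k\to0).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The equation.} The integrand and its derivatives decay exponentially in $t$, so we may differentiate under the integral. This gives the smoothness claim. We have
\begin{equation}\label{eq:p}
 p=\frac12\Bigl(\tanh\frac{r+t}2+\tanh\frac{r-t}2\Bigr),
 \qquad p_r\pm p_t=\frac12\sech^2\frac{r\pm t}2 .
\end{equation}
Thus $p_{rr}=p_{tt}$ and $p_r^2-p_t^2=p^2/\sinh^2r$, whence
\[
 (\partial_r^2-\partial_t^2)p^\beta=\frac{\beta(\beta-1)}{\sinh^2r}\,p^\beta .
\]
Since $p$ is even in $t$, two integrations by parts give \eqref{eq:ode}.

\emph{Positivity.} Let $k\le1$ and $0<r\le a$. Then
\[
 \frac1{\cosh t}\le\frac{p(r,t)}{p(r,0)}=\frac{\cosh r+1}{\cosh r+\cosh t}\le4e^{a-t}.
\]
Moreover $\cos kt\ge\cos1$ on $[0,1]$, $\cos kt\ge0$ on $[1,a]$, and $\cos kt\ge-k(t-a)$ on $[a,\infty)$. Therefore
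\[
 \frac{w(r)}{p(r,0)^\beta}\ge\frac{\cos1}{\cosh^\beta1}-\frac{4^\beta k}{\beta^2},
\]
which is positive for small $k$.

\emph{The limit.} Put $t=a+s$, so that $\sin kt=\cos ks$ and $\cos kt=-\sin ks$. Integrating by parts in the first formula, we get
\[
 kw(a)=\int_{-a}^\infty(-\partial_tp^\beta)(a,a+s)\cos ks\,ds,
 \qquad
 \frac{w'(a)}k=-\int_{-a}^\infty(\partial_rp^\beta)(a,a+s)\frac{\sin ks}k\,ds .
\]
By \eqref{eq:p}, as $a\to\infty$ with $s$ fixed, $p\to(1+e^s)^{-1}$, while $p_r$ and $-p_t$ tend to $e^s(1+e^s)^{-2}$. So both derivatives of $p^\beta$ above tend to
\[
 m(s)=\beta e^s(1+e^s)^{-\beta-1}.
\]
They are also bounded by $8m(s)$, because for $a\ge1$ and $t\ge0$,
\[
 |p_t|\le p_r\le\frac{2e^s}{(1+e^s)^2},\qquad
 (1+e^s)p=\frac{\sinh a}{e^a}\cdot\frac{e^a+e^t}{\cosh a+\cosh t}\in[\tfrac14,1].
\]
Euler's beta integral gives $\int_{\mathbb R}e^{xs}m(s)\,ds=\Gamma(1+x)\Gamma(\beta-x)/\Gamma(\beta)$ for $x$ near $0$. Hence $\int m=1$ and $\int sm=-\gamma_E-\psi(\beta)$. By dominated convergence, $kw(a)\to1$ and $w'(a)/k\to\psi(\beta)+\gamma_E$.
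\end{proof}

\section{The effective Hamiltonian on the middle sphere}

\subsection{Statement and splitting of the energy}

\begin{theorem}[Expansion for radial graphs]\label{thm:graph}
Fix $j\ge0$. As $R\to\infty$,
\[
 \lambda_{j+1}(\Om_{R,V})=\alpha^2+\frac{\pi^2}{R^2}
 +\frac{2\pi^2}{R^3}\bigl(\eta_j(T_n+V)-b_0\bigr)+o(R^{-3}),
\]
uniformly for $V$ in any compact subset of $C(\Sn)$.
\end{theorem}

Until Section~\ref{sec:completion}, fix a smooth $V$ and a real number $\eta$, and let $R$ be large. Write $\Om=\Om_{R,V}$, $\rho=R-V$, and
\[
 k=\frac{\pi}{R+b_0-\eta},\qquad a=\frac\pi{2k},\qquad
 \kappa=\sqrt{k^2+\sinh^{-2}a}.
\]
The difference $\kappa-k$ is exponentially small in $R$; it serves only to absorb the negative term $\alpha(\alpha-1)$ when $n=2$. We compare $\lambda_{j+1}(\Om)$ with $\alpha^2+k^2$ by studying the sign of
\[
 \calQ[u]=\int_\Om\bigl(|\nabla u|^2-(\alpha^2+k^2)u^2\bigr).
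\]

Let $u$ be Lipschitz and vanish on $\partial\Om$. Put $v=u\sinh^\alpha r$ and $f=v(a,\cdot)$. Applying \eqref{eq:liouville} on $\{r>a\}$ gives $\calQ=I+J+E$, where
\begin{align*}
 I&=\int_{B_a}\bigl(|\nabla u|^2-(\alpha^2+k^2)u^2\bigr)+\alpha\coth a\,\|f\|^2,\\
 J&=\int_{\Sn}\int_a^{\rho(\theta)}(v_r^2-\kappa^2v^2)\,dr\,d\theta,\\
 E&=\int_{\Sn}\int_a^{\rho(\theta)}
 \Bigl(\frac{|\nabla_\theta v|^2+\alpha(\alpha-1)v^2}{\sinh^2r}+\frac{v^2}{\sinh^2a}\Bigr)dr\,d\theta .
\end{align*}
Since $\alpha(\alpha-1)\ge-1/4$, we have $E\ge0$.

For the inner part, let $w_\ell$ be the solution in Lemma~\ref{lem:radial} with $\beta=\ell+\alpha$. For each fixed $\ell$,
\begin{equation}\label{eq:inner}
 N_\ell:=\frac{w_\ell'(a)}{w_\ell(a)}=k^2\bigl(\mu_\ell-b_0+o(1)\bigr).
\end{equation}
For the outer part, let $z(r,\theta)=\sin\bigl(\kappa(\rho(\theta)-r)\bigr)$. Since $\rho-a=a-(V+b_0-\eta)$,
\[
 \kappa(\rho-a)=\frac\pi2-k(V+b_0-\eta)+o(k).
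\]
Thus $z>0$ for $a\le r<\rho$. Uniformly in $\theta$, we have $z(a,\theta)\to1$ and
\begin{equation}\label{eq:outer}
 N(\theta):=-\frac{z_r(a,\theta)}{z(a,\theta)}
 =\kappa\cot\bigl(\kappa(\rho-a)\bigr)
 =k^2\bigl(V(\theta)+b_0-\eta+o(1)\bigr).
\end{equation}

\subsection{The lower bound}

\begin{lemma}[Nonnegativity in codimension $j$]\label{lem:lower}
If $\eta<\eta_j(T_n+V)$, then $\lambda_{j+1}(\Om)\ge\alpha^2+k^2$ for all large $R$.
\end{lemma}

\begin{proof}
Let $2\eps=\eta_j(T_n+V)-\eta$ and $A=\|V\|_\infty$. Fix $M$ with
\[
 \mu_M\ge\eta+A+\eps+A^2/\eps .
\]
We use Jacobi's identity: for $w>0$,
\begin{equation}\label{eq:jacobi}
 y'^2+\frac{w''}{w}y^2=\Bigl(\frac{w'}wy^2\Bigr)'+\Bigl(y'-\frac{w'}wy\Bigr)^2
 \ge\Bigl(\frac{w'}wy^2\Bigr)'.
\end{equation}

First let $u\in C_c^\infty(\Om\setminus\{o\})$. On each ray, \eqref{eq:jacobi} with $w=z$ gives $J\ge\langle Nf,f\rangle$. In the ball, \eqref{eq:liouville} gives
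\[
 I=\sum_{\ell\ge0}\int_0^a\Bigl(\|\partial_rv_\ell\|^2
 +\Bigl(\frac{(\ell+\alpha)(\ell+\alpha-1)}{\sinh^2r}-k^2\Bigr)\|v_\ell\|^2\Bigr)dr .
\]
Replacing $\ell$ by $\min(\ell,M)$ in the potential can only decrease this sum. For large $R$ the functions $w_0,\dots,w_M$ are positive on $(0,a]$, so we may apply \eqref{eq:jacobi} with $w=w_{\min(\ell,M)}$ to each coefficient of $v_\ell$. We obtain
\[
 I\ge\sum_{\ell<M}N_\ell\|f_\ell\|^2+N_M\|\fhi\|^2 .
\]
Add the bounds for $I$ and $J$, drop $E$, and use \eqref{eq:inner} and \eqref{eq:outer}. For all $R$ beyond a threshold independent of $u$,
\begin{equation}\label{eq:lowerform}
 k^{-2}\calQ[u]\ge\langle T_n\flo,\flo\rangle+\mu_M\|\fhi\|^2
 +\langle(V-\eta)f,f\rangle-\eps\|f\|^2 .
\end{equation}
Both sides are continuous on $H^1_0(\Om)$, by the trace theorem on $\partial B_a$. A point has zero capacity when $n\ge2$, so $C_c^\infty(\Om\setminus\{o\})$ is dense and \eqref{eq:lowerform} holds on all of $H^1_0(\Om)$.

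Now impose on $u$ the $j$ linear conditions that $\flo$ be orthogonal to the first $j$ eigenfunctions of $T_n+V$. Then $\langle(T_n+V-\eta)\flo,\flo\rangle\ge2\eps\|\flo\|^2$, and the right side of \eqref{eq:lowerform} is at least
\[
 \eps\|\flo\|^2-2A\|\flo\|\,\|\fhi\|+\frac{A^2}{\eps}\|\fhi\|^2\ge0 .
\]
So $\calQ\ge0$ on a subspace of codimension at most $j$, and min--max applies.
\end{proof}

\subsection{The upper bound}

\begin{lemma}[Negativity in dimension $j+1$]\label{lem:upper}
If $\eta>\eta_j(T_n+V)$, then $\lambda_{j+1}(\Om)<\alpha^2+k^2$ for all large $R$.
\end{lemma}

\begin{proof}
The harmonic expansions of the first $j+1$ eigenfunctions of $T_n+V$ converge in the graph norm. Truncating them gives a $(j+1)$-dimensional space $F$ of finite sums of spherical harmonics on which $\langle(T_n+V-\eta)f,f\rangle$ is negative definite. For $f\in F$ let $u=v/\sinh^\alpha r$, where
\[
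 v(r,\theta)=
 \begin{cases}
 \displaystyle\sum_\ell\frac{w_\ell(r)}{w_\ell(a)}f_\ell(\theta),&r\le a,\\[3ex]
 \displaystyle\frac{z(r,\theta)}{z(a,\theta)}f(\theta),&a\le r\le\rho(\theta).
 \end{cases}
\]
In $\overline B_a$, the $\ell$-th term of $u$ is a smooth function of $\cosh r$ times $f_\ell(\theta)\sinh^\ell r$, and the latter is a polynomial in the coordinates $\theta\sinh r$. Thus $u$ is smooth there, including at $o$, and solves $\Delta u+(\alpha^2+k^2)u=0$. The two pieces agree at $r=a$ and $u$ vanishes on $\partial\Om$, so $u\in H^1_0(\Om)$.

Green's formula in the ball and integration by parts on each ray give
\[
 I=\langle v_r(a^-,\cdot),f\rangle=\sum_\ell N_\ell\|f_\ell\|^2,
 \qquad J=\langle Nf,f\rangle .
\]
For $r>a$, both $v$ and $\nabla_\theta v$ are bounded by $C\|f\|$, with $C$ depending only on $F$ and $V$. Hence $E=O(Re^{-2a})\|f\|^2=o(k^2)\|f\|^2$. By \eqref{eq:inner} and \eqref{eq:outer},
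\[
 k^{-2}\calQ[u]=\langle(T_n+V-\eta)f,f\rangle+o(1)\|f\|^2 .
\]
For large $R$, the form $\calQ$ is therefore negative definite on a space of dimension $j+1$.
\end{proof}

\subsection{Proof of the expansion}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We have
\[
 k^2=\frac{\pi^2}{R^2}+\frac{2\pi^2}{R^3}(\eta-b_0)+O(R^{-4}).
\]
Letting $\eta$ approach $\eta_j(T_n+V)$ from each side in Lemmas~\ref{lem:lower} and \ref{lem:upper} proves the expansion for each smooth $V$.

Given a compact set in $C(\Sn)$ and $\delta>0$, choose finitely many smooth functions such that each $V$ in the set is within $\delta$ of one of them, say $W$. Then
\[
 \Om_{R,W+\delta}\subset\Om_{R,V}\subset\Om_{R,W-\delta}.
\]
By domain monotonicity, the smooth case and \eqref{eq:lip}, the error for $V$ is at most $2\pi^2R^{-3}(2\delta+o(1))$, where $o(1)$ is independent of $V$. Let $\delta\to0$.
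\end{proof}

\section{From graphs to horoconvex domains}

\begin{proposition}[Uniform horoconvex expansion]\label{prop:transfer}
Fix $j\ge0$. Uniformly over all profiles $q$, as $R\to\infty$,
\[
 \lambda_{j+1}(K_R(q))=\alpha^2+\frac{\pi^2}{R^2}
 +\frac{2\pi^2}{R^3}\bigl(\eta_j(T_n+V_q)-b_0\bigr)+o(R^{-3}).
\]
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:graph}, with the compact set $\calA_n$, to the two graphs in \eqref{eq:bracket}. Use domain monotonicity and $R_\pm=R+O(e^{-R})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Move the circumcenter of $\Om_i$ to $o$. By Lemma~\ref{lem:param}, $\overline\Om_i=K_{R_i}(q_i)$ for a profile $q_i$, and Lemma~\ref{lem:bracket} gives the diameter estimate. By Lemma~\ref{lem:compact}, $V_{q_i}\to V\in\calA_n$ along a subsequence. By \eqref{eq:bracket}, this $V$ is also the uniform limit of the radial deficits of the $\Om_i$. Proposition~\ref{prop:transfer} and \eqref{eq:lip} now give \eqref{eq:main}. Conversely, if $V=V_q$, take $\Om_i$ to be the interior of $K_{R_i}(q)$, which has circumradius exactly $R_i$.
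\end{proof}

\section{An explicit bound for the effective gap}

Let $M$ be the least integer with $\mu_M\ge2(\mu_1+\log2)$, and let $d_n=\sum_{\ell<M}\dim\calH_\ell$. The next proof is a quantitative form of the classical comparison of $f$ with $|f|$.

\begin{proposition}[Positivity]\label{prop:gap}
If $V$ is continuous and $0\le V\le\log2$, then
\[
 \mathfrak g(V)\ge\delta_n:=\frac{2^{1-n}}{(n-1)d_n}.
\]
\end{proposition}

\begin{proof}
For $0<\tau<1$, the Poisson operator $P_\tau$ acts on $\calH_\ell$ as $\tau^\ell$. Its kernel is
\[
 \frac{1-\tau^2}{|\tau\theta-\xi|^n}\ge2^{1-n}(1-\tau).
\]
Summing a geometric progression gives $\mu_\ell=\int_0^1(1-\tau^\ell)\tau^{\alpha-1}(1-\tau)^{-1}d\tau$. So for every $f\in L^2(\Sn)$, the form of $T_n$ is
\[
 \mathfrak t[f]:=\sum_\ell\mu_\ell\|f_\ell\|^2
 =\int_0^1\bigl(\|f\|^2-\langle P_\tau f,f\rangle\bigr)\frac{\tau^{\alpha-1}}{1-\tau}\,d\tau .
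\]
Choose $f$ with $\|f\|=1$ and mean zero in the span of the first two eigenfunctions of $T_n+V$. Its positive and negative parts $f^\pm$ each have integral $\|f\|_{L^1}/2$, so
\[
 \langle P_\tau|f|,|f|\rangle-\langle P_\tau f,f\rangle
 =4\langle P_\tau f^+,f^-\rangle\ge2^{1-n}(1-\tau)\|f\|_{L^1}^2 .
\]
Integrating in $\tau$ gives $\mathfrak t[f]\ge\mathfrak t[|f|]+2^{1-n}\alpha^{-1}\|f\|_{L^1}^2$. The potential energies of $f$ and $|f|$ agree, and therefore
\[
 \eta_1(T_n+V)\ge\mathfrak t[f]+\langle Vf,f\rangle
 \ge\eta_0(T_n+V)+\frac{2^{1-n}}{\alpha}\|f\|_{L^1}^2 .
\]

It remains to bound $\|f\|_{L^1}$ below. Since $\mathfrak t[f]\le\eta_1(T_n+V)\le\mu_1+\log2$, the choice of $M$ gives $\|\fhi\|^2\le1/2$. The kernel of the projection $f\mapsto\flo$ equals $d_n$ on the diagonal, by rotation invariance, so it is bounded by $d_n$, by Cauchy--Schwarz. Thus $1/2\le\|\flo\|^2\le d_n\|f\|_{L^1}^2$.
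\end{proof}

\section{The variational formula}

\begin{proof}[Proof of Theorems~\ref{thm:constant} and \ref{thm:lower}]
Let $D=\diam K_R(q)$. We have $D=2R+O(1)$ by \eqref{eq:bracket}, and $\mathfrak g$ is bounded on $\calA_n$. Hence Proposition~\ref{prop:transfer} gives
\[
 D^3\Gap(K_R(q))=16\pi^2\mathfrak g(V_q)+o(1)\qquad(D\to\infty),
\]
uniformly in $q$. Every horoconvex domain is congruent to the interior of some $K_R(q)$, by Lemma~\ref{lem:param}. Every profile occurs at every diameter $D\ge4$, by Lemma~\ref{lem:bracket}. Taking the infimum at fixed $D$ proves the formula in Theorem~\ref{thm:constant}. By Proposition~\ref{prop:gap}, the limit is at least $16\pi^2\delta_n>0$. Theorem~\ref{thm:lower} follows, with any positive $c_n<16\pi^2\delta_n$.
\end{proof}

\section{Comparison with geodesic balls}\label{sec:ball}

Balls correspond to $q\equiv1$ and $V\equiv0$, for which $\mathfrak g(0)=\mu_1=2/(n-1)$. For completeness we include Park's perturbation argument.

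\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Let $W(\theta)=1-(\omega\cdot\theta)^2$, $q_\eps=e^{-\eps W}\in[1/2,1]$, and $V_\eps=V_{q_\eps}$. Since $W$ is even and $c(\theta,-\xi)=1-|\theta-\xi|^2/4$,
\[
 \eps W(\theta)\le V_\eps(\theta)\le\sup_\xi\Bigl(\eps W(\xi)-\frac{|\theta-\xi|^2}{4}\Bigr).
\]
As $W(\xi)\le|\xi\mp\omega|^2$ and $\eps\le1/4$, this gives $V_\eps(\pm\omega)=0$. Thus $\pm\omega\in C(q_\eps)$, and $q_\eps$ is a profile. As $W$ is $2$-Lipschitz, it also gives $V_\eps\le\eps W+4\eps^2$. By \eqref{eq:lip}, we may replace $V_\eps$ by $\eps W$.

Analytic perturbation theory \cite[Chapter VII]{Kato} shows that an eigenvalue $\mu_\ell$ of $T_n$ splits into branches $\mu_\ell+\eps\nu+O(\eps^2)$, where $\nu$ runs over the eigenvalues of the compression of $W$ to $\calH_\ell$. On $\calH_0$ this is $(n-1)/n$. On $\calH_1$ we use
\[
 \int\theta_1^2\,d\theta=\frac1n,\qquad
 \int\theta_1^4\,d\theta=3\int\theta_1^2\theta_2^2\,d\theta=\frac3{n(n+2)} .
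\]
The compression has eigenvalue $(n-1)/(n+2)$ on $\omega\cdot\theta$ and $(n+1)/(n+2)$ on its orthogonal complement. The slope of the gap is therefore
\[
 \frac{n-1}{n+2}-\frac{n-1}{n}=-\frac{2(n-1)}{n(n+2)} .\qedhere
\]
\end{proof}

\end{document}
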